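# Rotational quantum friction in Fermi superfluids: The largest torque on an arbitrary rotating body.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the largest friction that emission of Bogoliubov fermions can exert at $T=0$ on a body rotating below the Landau velocity in an $s$-wave superfluid or in $^3$He-B. The size of the body is given, but its shape, its internal dynamics and the strength of its coupling to the liquid are arbitrary. The quasiclassical theory gives a friction proportional to $e^{-2S_0}$, where $S_0$ is the action for tunneling to the ergoregion. We prove that, up to power-law factors, the maximum over all bodies is the larger of $e^{-4S_0/3}$ and $e^{-2S_*}$, where $S_*<S_0$ is the action minimized over the momentum. For $^3$He-B the first expression applies everywhere except very close to the Landau velocity. The upper bound follows from the Pauli principle and from energy conservation in the rotating frame. The value $e^{-4S_0/3}$ is reached by a detector in resonance with the edge of the gap. At a discrete set of angular velocities it is also reached by a body without internal dissipation.

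PACS numbers: 67.57.-z, 04.70.-s, 42.50.-p

## Introduction.

A rotating body can lose angular momentum to the vacuum by spontaneous emission into the modes with $\omega-\Omega L<0$. Here $\omega$ is the frequency of the mode, $L$ is its angular momentum and $\Omega$ is the angular velocity of the body. The effect was predicted by Zel'dovich [1], extended to black holes by Starobinsky [2], and shown by Unruh to occur also for fermions [3].

Calogeracos and Volovik [4] (see also the review [5]) pointed out that the same process causes friction in a superfluid at $T=0$. It persists when the surface velocity $\Omega R$ is below the Landau velocity $v_L$. They described it as tunneling from a comoving detector to the ergoregion. For quasiparticles with a gap $\Delta$ at momentum $p_0$ they kept the lowest allowed angular momentum, $L=\Delta/\Omega$ (we put $\hbar=1$). This gives a rate proportional to $e^{-2S_0}$, with

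$$
S_0=L\int_R^{r_e}dr\sqrt{\frac1{r^2}-\frac1{r_e^2}}
=\frac{\Delta}{\Omega}\left(\operatorname{arccosh}\frac1\xi-\sqrt{1-\xi^2}\right),
\qquad \xi=\frac R{r_e}=\frac{\Omega Rp_0}{\Delta}. \tag{1}
$$

For emission without excitation of the body they obtained the doubled exponent, $e^{-4S_0}$.

Later calculations have dealt mainly with bosons. They cover objects circling in a Bose condensate [6,7], absorbing bodies in the electromagnetic vacuum [8,9], and pair emission by lossless asymmetric bodies [10]. These works express the friction through the potential, polarizability or scattering matrix of a given object.

We ask how large the fermionic friction can be when only the size of the body is known. The body may be a strongly interacting system, so neither perturbation theory nor a one-particle scattering matrix is available. We derive an upper bound which is independent of the body, and construct bodies which reach it up to power-law factors. The result, Eq. (25), can exceed $e^{-2S_0}$ by an exponentially large factor.

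Our examples use a known mechanism: a level at a one-dimensional band edge acquires a width proportional to the $4/3$ power of its coupling. This was found for atoms in photonic crystals and for adatoms [11], and for tunneling from a superconductor into subgap and Majorana states [12]. We show that the mechanism operates through the centrifugal barrier, and that no body can improve on the resulting exponent.

## Rotating frame.

In the Nambu basis $\Psi=(\psi_\uparrow,\psi_\downarrow,\psi_\downarrow^\dagger,-\psi_\uparrow^\dagger)$ the uniform superfluid at rest is described by

$$
h=\left(\frac{p^2}{2m}-\mu\right)\tau_3+D\,\tau_1 . \tag{2}
$$

Here $D=\Delta$ for $s$-wave pairing and $D=c_B\,\boldsymbol\sigma\cdot\mathbf p$ for $^3$He-B. In both cases the eigenvalues are $\pm E(p)$, with

$$
E(p)=\sqrt{\Delta^2+\frac{(p^2-p_0^2)^2}{4m^2}} . \tag{3}
$$

In the first case $p_0^2=2m\mu$. In the second, $p_0^2=2m(\mu-mc_B^2)$ and $\Delta^2=\mu^2-p_0^4/4m^2$. We assume $0<\Delta\le p_0^2/2m$.

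The group velocity $E'$ vanishes only at $p=0$ and $p=p_0$, both zeros are simple, and $E''>0$ for $p\ge p_0$. The ratio $E/p$ has a single stationary point, its minimum $v_L$, at $p_L=(p_0^4+4m^2\Delta^2)^{1/4}<1.2\,p_0$.

The Hamiltonian commutes with $\mathbf j=-i\mathbf x\times\nabla+\boldsymbol\sigma/2$. We label the channels by $\alpha=(j,L,s)$, where $j$ is the total angular momentum, the half-integer $L$ is the eigenvalue of $j_z$, and $s=\pm$ is the helicity. The positive-energy modes, normalized to $\delta_{\alpha\alpha'}\delta(p-p')$, are

$$
u_{\alpha p}(\mathbf x)=\frac{p}{(2\pi)^{3/2}}\int d\hat{\mathbf n}\;e^{ip\hat{\mathbf n}\cdot\mathbf x}\,Y_\alpha(\hat{\mathbf n})\otimes\chi_s(p). \tag{4}
$$

Here $Y_\alpha$ is a normalized spinor harmonic of definite helicity. The unit particle-hole spinor $\chi_s(p)$ is smooth and has a bounded derivative.

For a square-integrable $f$ we write $\Psi(f)=\int d^3x\,f^\dagger\Psi$. The relation $\{\Psi(f),\Psi(f)^\dagger\}=\|f\|^2$ gives the Pauli principle in the form

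$$
\|\Psi(f)\|\le\|f\| . \tag{5}
$$

The operators $a_{\alpha p}=\Psi(u_{\alpha p})$ annihilate the "Minkowski" vacuum, the ground state of the liquid in the laboratory frame. Let $H_0$ and $\hat L$ be the energy and angular momentum of the liquid, counted from this state. In the rotating frame its Hamiltonian is

$$
H_0-\Omega\hat L=\sum_\alpha\int_0^\infty dp\;\varepsilon\,a^\dagger_{\alpha p}a_{\alpha p},
\qquad \varepsilon=E(p)-\Omega L . \tag{6}
$$

The body is contained in the cylinder $r\le R$, $|z|\le Z$, where $r$ is the distance from the axis and $Z\ge R\ge1/p_0$. We assume $0<\Omega R<v_L$, and that $\Omega/\Delta$ is below a small constant fixed by the liquid. All prefactors will be powers of

$$
\Lambda=\Delta/\Omega+p_0Z .
$$

Until the Discussion we use units with $\Delta=p_0=1$. The letters $C,c$ denote positive constants which depend only on the liquid and may change from line to line. We write $A\lesssim B$ for $A\le\Lambda^CB$, and $A\approx B$ when this holds in both directions. The estimates are therefore uniform in $\Omega$, $R$ and $Z$.

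## Tunneling to the ergoregion.

Let us introduce

$$
S(p,b)=\frac{E(p)}{\Omega}\,b-pR\sinh b,
\qquad S(p)=\max_{b\ge0}S(p,b). \tag{7}
$$

The maximum is at $\cosh b=E/p\Omega R$ and equals $(E/\Omega)(b-\tanh b)$. This is the tunneling action for momentum $p$ and $\varepsilon=0$. At $p=1$ it equals $S_0$, and we denote the corresponding $b$ by $b_0$.

The function $S(p)$ diverges as $p\to0$ and as $p\to\infty$, so it has a minimum $S_*=S(p_*)$. At the minimum

$$
E'(p_*)=\Omega R\,\frac{\sinh b_*}{b_*}\equiv v_*,
\qquad \frac{E(p_*)}{p_*}=\Omega R\cosh b_* . \tag{8}
$$

Thus $0<E'(p_*)<E(p_*)/p_*$, which gives $1<p_*<p_L$ and $v_*<v_L$. In particular $S_*<S_0$: the lowest angular momentum does not give the smallest action. Also $e^{b_0},e^{b_*}\le C\Lambda$. Since $E$ is convex for $p\ge1$ and $E\ge E(1)$ for $p\le1$, Eq. (8) implies

$$
\min_p\,[E(p)-v_*p]=\Omega S_*/b_* . \tag{9}
$$

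We need a bound on the exact modes near the body. It follows from a complex rotation, as in Kapteyn's inequality for Bessel functions [13]. Let $O_\varphi$ be the rotation about the axis through the angle $\varphi$. The equation $j_zu=Lu$ means that

$$
u(\mathbf x)=e^{-i(L-\sigma_z/2)\varphi}\,u(O_\varphi\mathbf x).
$$

The mode (4) is an entire function of $\mathbf x$, so we may put $\varphi=-ib$. The prefactor then has norm $e^{-Lb+b/2}$. The plane waves in Eq. (4) are bounded by $e^{pr\sinh b}$, because $|{\rm Im}\,O_{-ib}\mathbf x|=r\sinh b$. In this representation each derivative with respect to $\mathbf x$ costs at most $pe^b$, and the derivative of the plane wave with respect to $p$ costs at most $|\mathbf x|e^b$.

To obtain decay in $j$, we apply these bounds to $u=[j(j+1)]^{-4}(\mathbf j^2)^4u$. The operator $(\mathbf j^2)^4$ has order eight and polynomial coefficients. For $|\mathbf x|\le C\Lambda$, $1\le e^b\le C\Lambda$ and $p\le C\sqrt j$ we find

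$$
|u|+|\nabla u|+|\partial_pu|+|\nabla\partial_pu|
\lesssim\frac{(1+p)^{10}}{j^8}\,e^{-Lb+pr\sinh b}
\lesssim j^{-3}e^{-Lb+pr\sinh b}. \tag{10}
$$

Put $R'=R(1+1/\Lambda)$ and $\Omega'=\Omega(1+1/\Lambda)$. Choose a smooth function $\eta(r,z)$ which equals 1 on the cylinder and vanishes outside $r\le R'$, $|z|\le2Z$. Its first and second derivatives can be taken $\lesssim1$. For a channel $\alpha$ and a momentum interval $I$ define

$$
f_{\alpha p}=[\eta,h]\,u_{\alpha p},
\qquad
g_\alpha(I)=\sup_{p\in I}\big(\|\eta u_{\alpha p}\|+\|f_{\alpha p}\|+\|\partial_pf_{\alpha p}\|\big). \tag{11}
$$

The commutator is a first-order differential operator, so Eq. (10) controls $g_\alpha$.

Only the modes with $E(p)<\Omega'L$ will be needed. For a channel with $\Omega'L>1$, let $P>1$ be the root of $E(P)=\Omega'L$. Then $P\le C\sqrt j$. The required momenta are covered by $I_0=[0,1+1/\Lambda]$ and $I_*=[1+1/\Lambda,P]$, where $I_*$ may be empty.

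On $I_0$ we take $b=b_0$. Using $L>1/\Omega'$ and $R\sinh b_0<1/\Omega\le\Lambda$, we get

$$
Lb_0-pR'\sinh b_0\ge S_0-b_0-3 .
$$

On $I_*$ we take $b=b_*$ and use $L\ge E(p)/\Omega'$:

$$
Lb_*-pR'\sinh b_*\ge\frac{b_*}{\Omega'}\big[E(p)-(1+1/\Lambda)^2v_*p\big]\ge S_*-Cb_* .
$$

For the last step, the minimum of the bracket lies at $p\le C$, so it differs from Eq. (9) by at most $C/\Lambda$. We also used $S_*\le C\Lambda b_*$. Hence

$$
g_\alpha(I_0)\lesssim j^{-3}e^{-S_0},
\qquad g_\alpha(I_*)\lesssim j^{-3}e^{-S_*}. \tag{12}
$$

## Rotating body.

In the rotating frame the whole system has the time-independent Hamiltonian

$$
K=H_0-\Omega\hat L+H_B+V . \tag{13}
$$

The term $H_B\ge0$ describes the internal degrees of freedom of the body. These may be fermions, bosons or spins, with any interactions and with a discrete or continuous spectrum. The coupling $V$ is any bounded self-adjoint operator built from these variables and from the field $\Psi$ inside the cylinder. Both terms are even in the fermionic operators. Thus they commute with $\Psi(f)$ whenever $f$ vanishes in the cylinder.

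With a cutoff at the atomic scale, $V$ can represent a rough wall, a distortion of the gap, exchange of atoms with the body, or interactions between atoms inside the cylinder. No symmetry is assumed, and $\|V\|$ may be arbitrarily large. As in Ref. [4], the liquid outside the cylinder is a uniform superfluid with free quasiparticles.

The initial state $\Phi$ is the product of the Minkowski vacuum and a state of the body with finite $\langle H_B^2\rangle$, for example its ground state. The friction torque is

$$
\mathcal M=\limsup_{t\to\infty}\,\langle\hat L\rangle_t/t .
$$

Conservation of $K$, together with $H_B\ge0$, gives

$$
\langle H_0-\Omega\hat L\rangle_t\le E_B\equiv\langle H_B\rangle_0+2\|V\| . \tag{14}
$$

(For the use of this conserved quantity in one-particle scattering by rotating potentials, see Ref. [14].) Now write $(\Omega'-\Omega)L=(E-\Omega L)+(\Omega'L-E)$, and keep the last term only where it is positive. If $n_{\alpha p}(t)$ is the number of quasiparticles per unit momentum, then

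$$
\frac{\Omega}{\Lambda}\langle\hat L\rangle_t\le E_B+\sum_{\alpha:\ \Omega'L>1}\Omega'L\int_{I_0\cup I_*}dp\;n_{\alpha p}(t). \tag{15}
$$

We shall see that the sum is finite. It dominates the negative part of Eq. (6), so the averages in Eqs. (14) and (15) are finite too. Eq. (15) bounds the total torque, including the part carried by quasiparticles with positive energy in the rotating frame.

The body can now be eliminated. We fix a channel, omit its index, and denote the Heisenberg field by $\Psi_t$. The function $(1-\eta)u_p$ vanishes in the cylinder, and $\eta$ commutes with $j_z$. Therefore, exactly,

$$
i\partial_t\Psi_t\big((1-\eta)u_p\big)=\varepsilon\,\Psi_t\big((1-\eta)u_p\big)+\Psi_t(f_p).
$$

This equation is understood after smearing with a smooth function of $p$. We integrate it and use $\Psi(u_p)\Phi=0$. The vector $A_p=e^{i\varepsilon t}\Psi_t(u_p)\Phi$, whose squared norm is $n_p(t)$, is then

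$$
A_p=-i\int_0^tdt'\,e^{i\varepsilon t'}\,\Psi_{t'}(f_p)\Phi+B_p,
\qquad
B_p=\big[e^{i\varepsilon t}\Psi_t(\eta u_p)-\Psi(\eta u_p)\big]\Phi . \tag{16}
$$

The operators $\Psi_{t'}$ depend on the body in an unknown way, but they obey Eq. (5) at all times. In particular $\|B_p\|\le2\|\eta u_p\|$.

## Radiation of quasiparticles with finite velocity.

Let $I=[p_1,p_2]$ be an interval of length $|I|$ on which $|E'|\ge v>0$, and put $g=g(I)$. As in Kato's theory of smooth perturbations [15], we change the integration variable from $p$ to $\varepsilon$ and use Parseval's theorem in time. For a fixed function $f$, Eq. (5) gives

$$
\int_Idp\,\Big\|\int_0^tdt'\,e^{i\varepsilon t'}\Psi_{t'}(f)\Phi\Big\|^2
\le\frac{2\pi}{v}\int_0^tdt'\,\|\Psi_{t'}(f)\Phi\|^2
\le\frac{2\pi t}{v}\|f\|^2 .
$$

In Eq. (16) the function depends on $p$. We write $f_p=f_{p_1}+\int_{p_1}^pdq\,\partial_qf_q$ and apply this estimate to $f_{p_1}$ and to each $\partial_qf_q$. By the triangle inequality, the $L^2(I)$ norm of the time integral in Eq. (16) is at most $(1+|I|)\,g\sqrt{2\pi t/v}$. Adding $B_p$, we obtain

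$$
\int_Idp\;n_p(t)\le4\pi(1+|I|)^2\,\frac{g^2}{v}\,t+8|I|g^2 . \tag{17}
$$

So at finite group velocity the usual tunneling law, a rate proportional to $g^2$, holds as an upper bound for every body. On $I_*$ we have $v\ge c/\Lambda$ and $|I_*|\le C\sqrt j$. Eq. (12) then gives

$$
\int_{I_*}dp\;n_p(t)\lesssim(1+t)\,j^{-5}e^{-2S_*}. \tag{18}
$$

## Radiation at the edge of the gap.

Eq. (17) fails where the group velocity vanishes. Slow quasiparticles, however, stay near the body and block further emission. The following estimate combines this fact, which is the idea behind the bound on the flux in a single fermionic channel [16], with the smallness of $g$.

Put $g=g(I_0)$. Let $p_c$ be 0 or 1, and let $0<\delta\le1/(2\Lambda)$. Choose a smooth function $0\le\theta(p)\le1$ which equals 1 for $|p-p_c|\le\delta$, vanishes for $|p-p_c|\ge2\delta$, and satisfies $|\theta'|\le2/\delta$. On its support $|E'|\le C_1\delta/2$ for some constant $C_1$. Define

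$$
\tilde A(X)=\int_0^\infty dp\;\theta(p)\,e^{ipX}A_p,
\qquad
\int dp\;\theta^2n_p=\int\frac{dX}{2\pi}\,\|\tilde A(X)\|^2 ,
$$

and define $\tilde B(X)$ in the same way. We divide the integral over $X$ at $|X|=X_0=C_1\delta t$.

The vector $\tilde A(X)$ is obtained by applying to $\Phi$ the annihilation operator of a single wave packet, whose squared norm is $\int\theta^2dp\le4\delta$. By Eq. (5), $\|\tilde A(X)\|^2\le4\delta$. The region $|X|\le X_0$ therefore contributes at most $C\delta^2t$.

For $|X|>X_0$ we use Eqs. (16) and (5):

$$
\|\tilde A(X)-\tilde B(X)\|\le\int_0^tdt'\,\Big\|\int_0^\infty dp\;e^{-i(pX+\varepsilon t')}\,\theta f_p\Big\| .
$$

The phase is not stationary, since $|X+E't'|\ge|X|/2$. We integrate by parts once. There is no boundary term at $p=0$, because $f_p$ vanishes there by Eq. (4). The norm of the inner integral is at most

$$
\int dp\left[\frac{2\|\partial_p(\theta f_p)\|}{|X|}+\frac{4\,t\,|E''|\,\theta\|f_p\|}{X^2}\right]
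\le\frac{Cg}{|X|}+\frac{Cg\,\delta t}{X^2}\le\frac{Cg}{|X|}.
$$

Hence $\int_{|X|>X_0}dX\,\|\tilde A-\tilde B\|^2\le Cg^2t^2/X_0\le Cg^2t/\delta$. By Parseval's theorem, $\int dX\,\|\tilde B\|^2\le Cg^2$.

The rest of $I_0$ consists of two intervals with $|E'|\ge c\delta$, to which Eq. (17) applies. Altogether,

$$
\int_{I_0}dp\;n_p(t)\le Ct\left(\delta^2+\frac{g^2}{\delta}\right)+Cg^2 . \tag{19}
$$

The two terms in the bracket balance at $\delta\sim g^{2/3}$, where they are of order $g^{4/3}$. We take $\delta=j^{-2}e^{-2S_0/3}/(2\Lambda)$ and use Eq. (12):

$$
\int_{I_0}dp\;n_p(t)\lesssim(1+t)\,j^{-4}e^{-4S_0/3}.
$$

We insert this and Eq. (18) into Eq. (15). There are $2(2j+1)$ channels with a given $j$, and $L\le j$, so the sum converges. It follows that $\langle\hat L\rangle_t\le\Lambda E_B/\Omega+\Lambda^C(1+t)(e^{-4S_0/3}+e^{-2S_*})$. The body enters only through $E_B$, which drops out of the torque. Thus for every body

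$$
\mathcal M\lesssim e^{-4S_0/3}+e^{-2S_*}. \tag{20}
$$

## Resonant detector.

We now show that both terms of Eq. (20) can be reached. In our examples the body is coupled to a single orbital $\phi$ of the liquid.

Take a channel with $j=L$ and a momentum $q$, such that $1\le q\le1.3$ and $E(q)/\Omega\le L\le C\Lambda$. Then $qR<L$. Let $\phi$ be the normalized restriction of $u_{\alpha q}$ to the ball $|\mathbf x|\le R$, which lies inside the cylinder. It has $j_z=L$. Put

$$
\bar S=\max_{b\ge0}\,(Lb-qR\sinh b).
$$

The harmonic $Y_\alpha$ contains the orbital momenta $L\pm1/2$ with equal weights. Eq. (4) therefore gives

$$
\int d\hat{\mathbf x}\,|u_{\alpha q}|^2=\frac{q}{2|\mathbf x|}\Big[J_L^2(q|\mathbf x|)+J_{L+1}^2(q|\mathbf x|)\Big].
$$

The uniform Airy-type expansion of the Bessel function of large order [13] implies

$$
J_L(y)\ge cL^{-1/2}\exp\Big[-\max_{b\ge0}(Lb-y\sinh b)\Big],\qquad 0<y\le L .
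$$

In the shell $R(1-1/L)\le|\mathbf x|\le R$ this maximum exceeds $\bar S$ by at most 2. Hence $|\langle u_{\alpha q},\phi\rangle|\gtrsim e^{-\bar S}$.

Consider the spectral weight $G(p)=\sum_s|\langle u_{jLs,p},\phi\rangle|^2$. By Eq. (10), the overlaps and their derivatives are $\lesssim e^{-\bar S}$ for $p\le q+2/\Lambda$. Thus $G,|G'|\lesssim e^{-2\bar S}$ in that range. It also follows that $G\gtrsim e^{-2\bar S}$ for $|p-q|\le\Lambda^{-C}$, with $C$ large enough.

The liquid acts on the body through the self-energy and the width

$$
\Sigma(\omega)=\langle\phi,(\omega+i0-h)^{-1}\phi\rangle,\qquad\Gamma(\omega)=-2\,{\rm Im}\,\Sigma(\omega).
$$

Put $\kappa=\sqrt{\omega-1}$. For $0<\omega-E(q)\le\Lambda^{-C}$, with $C$ large enough, there is a real number $\Sigma_0$, independent of $\omega$, such that

$$
\Gamma(\omega)\gtrsim\frac{e^{-2\bar S}}{\kappa},
\qquad
|\Sigma(\omega)-\Sigma_0|\lesssim\frac{e^{-2\bar S}}{\kappa}+\omega-E(q). \tag{21}
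$$

For the first inequality, $\Gamma$ is the sum of $2\pi G/|E'|$ over the roots of $E(p)=\omega$. The root just above $q$ lies in the range where $G\gtrsim e^{-2\bar S}$, and it has $E'\le C\kappa$.

For the second, we split the spectral integral with a smooth cutoff which equals 1 on $[1/2,\,q+1/\Lambda]$ and is supported in $[1/4,\,q+2/\Lambda]$. In the part selected by the cutoff we use the smooth variable $y$ defined by $E=1+y^2$. This part becomes

$$
\int\frac{F(y)\,dy}{\kappa^2-y^2+i0}=\frac1{2\kappa}\sum_\pm\int\frac{F(y)\,dy}{\kappa\pm y+i0}.
$$

Here $F$ has bounded support and $|F|,|F'|\lesssim e^{-2\bar S}$, so the expression is $\lesssim e^{-2\bar S}/\kappa$. The remaining part includes the negative energies. It has total weight at most 1, and its denominators are at least $c/\Lambda^2$ in modulus, since $E(1/2)>E(1.3)$. It is therefore real, and its derivative is at most $C\Lambda^4$. Taking its value at $\omega=E(q)$ for $\Sigma_0$ proves Eq. (21).

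We use Eq. (21) in the window $w\le\omega-E(q)\le2w$, in two cases:

- (a) $q=1$, $\ \bar S=S_0+O(\ln\Lambda)$ and $w=\Lambda^{-C}e^{-4S_0/3}$. Here $\kappa\approx\sqrt w$.
- (b) $q\ge p_*$, $\ \bar S=S_*+O(\ln\Lambda)$ and $w=\Lambda^{-C}e^{-2S_*}$. Here $\kappa\approx1$, since $C\kappa\ge v_*\ge\Omega R\ge1/\Lambda$.

The constant in $w$ is chosen so large that Eq. (21) applies and $2w\le\Omega$. In both cases, throughout the window,

$$
\Gamma\approx w,\qquad|\Sigma-\Sigma_0|\lesssim w . \tag{22}
$$

The examples have quadratic Hamiltonians, so their torque is given by the Landauer formula [17]. For two free-fermion reservoirs joined by a coupling of finite rank, with no singular continuous spectrum, the time-averaged current into reservoir 1 is $\int(d\varepsilon/2\pi)\,\mathcal T\,(n_2-n_1)$. Here $n_{1,2}$ are the initial occupations and $\mathcal T$ is the exact transmission probability. The condition on the spectrum holds below, because the denominators in Eqs. (23) and (24) are piecewise analytic and have at most isolated zeros.

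Reservoir 1 is the Nambu sector $j_z=L$ of the liquid, which is filled for $\varepsilon<-\Omega L$. Each fermion added to it raises $\hat L$ by $L$.

For the detector we take, as in Ref. [4], a normal Fermi gas in its ground state in the rotating frame. Its levels with $\varepsilon<0$ are filled, and $H_B\ge0$ is its excitation energy. Let $d$ annihilate a normalized orbital of this gas with the Green function $(\varepsilon-\varepsilon_d+iw/2)^{-1}$, and let

$$
V=d^\dagger\Psi(\phi)+\Psi(\phi)^\dagger d .
$$

This is a body of the class (13). Its torque is

$$
\mathcal M=L\int_{-\Omega L}^{0}\frac{d\varepsilon}{2\pi}\;
\frac{w\,\Gamma(\Omega L+\varepsilon)}{|\varepsilon-\varepsilon_d+iw/2-\Sigma(\Omega L+\varepsilon)|^2}. \tag{23}
$$

Take $q$ and $w$ from case (a), and let $L$ be the smallest half-integer with $\Omega L\ge1+2w$. Then $0\le L-1/\Omega\le2$. Since $\partial\bar S/\partial L=b=O(\ln\Lambda)$, we have $\bar S=S_0+O(\ln\Lambda)$, as required. The window lies inside the range of integration.

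We tune the detector to the edge of the gap by putting $\varepsilon_d=1-\Omega L-\Sigma_0$. By Eq. (22) the integrand is $\gtrsim1$ in the window, and it is nonnegative elsewhere. Thus

$$
\mathcal M\gtrsim w\approx e^{-4S_0/3}.
$$

## Friction without excitation of the body.

Consider next a body with two degenerate states and $H_B=0$, so that it cannot absorb energy. It couples to the liquid through one Majorana operator $\gamma=\gamma^\dagger$, with $\gamma^2=1/2$:

$$
V=i\gamma\,\big[\Psi(\phi)+\Psi(\phi)^\dagger\big].
$$

Here $\Psi(\phi)^\dagger=\Psi(\phi^c)$, where the charge-conjugate orbital $\phi^c$ has $j_z=-L$. The coupling therefore breaks the axial symmetry.

The equations of motion are those of a level at $\varepsilon=0$ placed between two reservoirs, the sectors $L$ and $-L$. The second sector is filled for $\varepsilon<\Omega L$. Charge conjugation is antiunitary and reverses the sign of $h-\Omega j_z$, so this sector contributes the self-energy $-\Sigma^*(\Omega L-\varepsilon)$. The problem is that of resonant Andreev reflection at a Majorana state [12,18], with $\Omega L$ in place of the voltage:

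$$
\mathcal M=L\int_{-\Omega L}^{\Omega L}\frac{d\varepsilon}{2\pi}\;
\frac{\Gamma(\Omega L+\varepsilon)\,\Gamma(\Omega L-\varepsilon)}
{|\varepsilon-\Sigma(\Omega L+\varepsilon)+\Sigma^*(\Omega L-\varepsilon)|^2}. \tag{24}
$$

The real shift $\Sigma_0$ cancels, so the level needs no tuning. Suppose that $\Omega L=E(q)+3w/2$. For $|\varepsilon|\le w/2$ both arguments then lie in the window, and Eq. (22) gives $\mathcal M\gtrsim w$.

Case (b) can be realized at any $\Omega$. Let $L$ be the smallest half-integer with $\Omega L\ge E(p_*)+3w/2$, and define $q\ge p_*$ by $E(q)=\Omega L-3w/2$. Since $E(q)\le E(p_*)+\Omega$, we have $q\le1.3$ for small $\Omega$. Moreover,

$$
S_*\le S(q)\le\bar S\le\max_{b\ge0}\,(Lb-p_*R\sinh b)\le S_*+O(\ln\Lambda).
$$

This body therefore has $\mathcal M\gtrsim e^{-2S_*}$, which is the second term of Eq. (20).

Case (a) requires $\Omega L=1+3w/2$. At fixed $R$ and $Z$, continuity gives a solution $\Omega$ between $1/L$ and $2/L$ for every large half-integer $L$. It is exponentially close to $1/L$, so $\bar S=S_0+O(\ln\Lambda)$. At these angular velocities $\mathcal M\gtrsim e^{-4S_0/3}$.

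The doubling of the exponent for pair emission is thus not a general property of bodies without dissipation. Here the exponent $4S_0$ of Ref. [4] is replaced by one that is at least three times smaller.

## Discussion.

The bound (20) and the two examples determine the largest torque. In ordinary units,

$$
\boxed{\;\sup_{\rm bodies}\mathcal M=\Delta\,\exp\Big[-\min\Big(\tfrac43S_0,\;2S_*\Big)+O(\ln\Lambda)\Big]\;} \tag{25}
$$

Here $S_0$ is given by Eq. (1), and $S_*$ by Eqs. (7) and (8). The error term is uniform for $\Omega R<v_L$. Eq. (25) therefore covers both the slow rotation of a given body and the limit of a large body at fixed surface velocity.

The same exponent governs the largest radiated power $\mathcal P$ and the largest emission rate $\dot N$. Indeed, Eq. (14) gives $\Delta\dot N\le\mathcal P\le\Omega\mathcal M$, while in the examples $\dot N\ge\mathcal M/L$.

Let us see which exponent in Eq. (25) is the smaller. Put $v_F=p_0/m$ and $\beta=\Delta/p_0v_F$. For $p\ge p_0$ and $0\le v\le\beta v_F$, the Cauchy–Schwarz inequality gives

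$$
E(p)\ge\sqrt{\Delta^2+v_F^2(p-p_0)^2}\ge(1-\beta^2)\Delta+v(p-p_0).
$$

With $v=\Omega R\sinh b_0/b_0$ this yields $S_*\ge S(p_*,b_0)\ge S_0-\beta^2b_0\Delta/\Omega$. The inequality $b-\tanh b\ge(b/3)\tanh^2b$ gives $S_0\ge(1-\xi^2)\,b_0\Delta/3\Omega$. Hence

$$
\frac{S_*}{S_0}\ge1-\frac{3\beta^2}{1-\xi^2},
$$

and the exponent is $4S_0/3$ whenever $\xi^2\le1-9\beta^2$. In $^3$He-B, where $\beta\sim10^{-3}$, this leaves out only a relative interval of about $10^{-5}$ below the Landau velocity. As $\Omega R\to v_L$ the ratio $S_*/S_0$ tends to zero, and the second exponent takes over.

For $\Omega\to0$ at fixed $R$ and $Z$, the largest torque is, up to a power of $\Omega$,

$$
\mathcal M_{\max}\propto\left(\frac{e\,\Omega Rp_0}{2\Delta}\right)^{4\Delta/3\hbar\Omega}.
$$

If the friction is written as $e^{-\Delta/T_{\rm eff}}$, the highest effective temperature in this regime is $3/2$ of the quasiclassical one.

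The enhancement needs a resonance of exponentially small width $w$, and it develops over times of order $1/w$. The singularity of the density of states at the gap edge is integrable. It therefore does not affect the golden-rule estimate for a detector with a smooth spectrum, which is the situation considered in Ref. [4]. Our two bodies are models, and we do not claim that a particular wall in $^3$He-B realizes them. We have also not determined the power of $\Lambda$ in the prefactor.

Eq. (25) refers to the fermionic channel in a liquid described by Eq. (2) outside the cylinder. It does not include superflow extending beyond the cylinder, interactions between distant quasiparticles, or emission of collective modes. For free phonons and rotons no bound independent of the coupling can hold, since a classical source fixed on the body radiates in proportion to the square of its strength. For fermions Eq. (5) excludes such growth.
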